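\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\sh}{{\sf h}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\title{Exact higher-spin modes and the no-ghost theorem\\ on quantum space-time beyond the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The no-ghost theorem for the cosmological quantum space-time $\cM^{3,1}_n$ of the mass-deformed IKKT matrix model is known in the Poisson limit, for modes obeying an admissibility bound. We prove it in the noncommutative model itself, for every $n\geq0$ and for stacks of such backgrounds, without that bound. An $SO(3,1)$-invariant light-cone gauge reduces the linearized matrix equations exactly to $2(2s+1)$ decoupled, solvable oscillators for each spin $s$, all with positive kinetic term. This gives the physical modes explicitly, including the sector in which one family was known only by counting. Both the trace and the Klein-Gordon inner product have the physical sign. For $n\geq1$ there are additional physical modes bound to the Big Bounce, which come from the discrete series of $SO(4,1)$. One isolated representation has zero norm without being pure gauge. No physical mode has negative norm.
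\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the quantum space-time $\cM^{3,1}_n$ found by Sperling and Steinacker \cite{SS} as a solution of the IKKT matrix model \cite{IKKT} with a mass term. It is built from a doubleton representation $\cH_n$, it describes an open FLRW cosmology with a Big Bounce, and its fluctuations form a higher-spin gauge theory. The fluctuations carry a Lorentz index and time does not commute with space, so it is not obvious that their physical norm is positive.

Steinacker \cite{St} showed that it is, with three qualifications. First, the proof is carried out in the Poisson limit $n\to\infty$, and the statement at finite $n$ is left as an expectation. Second, it covers only \emph{admissible} modes, which lie in the principal series of $SO(4,1)$. Third, one family of \emph{exceptional} scalar modes is inferred by counting degrees of freedom, and its form and mass shell are left open. Later work recovered the count of physical modes in a spinorial formulation \cite{ST}, solved the semi-classical scalar wave equation across the bounce \cite{BS}, and extended the geometric picture to $n=0$ \cite{MS}. The recent review \cite{review} restates the absence of ghosts. We know of no proof at finite $n$.

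Here we remove all three qualifications. The linearized gauge theory at any finite $n$ is reduced exactly to the equations
\begin{equation}
 \ddot\psi_\pm+\big(\nu^2-V_{m\pm1,\lambda}(\tau)\big)\psi_\pm=0 ,
 \qquad \nu^2=\lambda^2+s(s+1)-m^2-\tfrac54 .
 \label{intro}
\end{equation}
In these equations $\tau$ is cosmic time, $s$ is the spin, $m$ the helicity, $\lambda$ the spatial wave number, and $V$ an exactly solvable real potential. Up to a total derivative the norm density is $|\psi_+|^2+|\psi_-|^2$. The reduction also shows that admissibility is a real restriction: for $n\geq1$ it misses a family of physical modes localized at the bounce, as well as one null state.

Two facts make an exact treatment possible. The quadratic action sees the matrices only as a unitary representation of $SO(4,1)$, and this representation can be realized on bundles over the classical hyperboloid $H^4$. Moreover, a spatial plane wave singles out a null direction, and the wave operator is triangular in a basis adapted to it. The null component of a gauge transformation is then a Darboux operator, which can be inverted on shell by a differential operator.

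Several ingredients are standard. The realization on $H^4$ follows from the Weyl calculus \cite{Folland} and Howe duality \cite{Howe,HT}; for related tensor products of de Sitter representations see \cite{Martin,PSS}. The Casimir form of the wave operator is implicit in \cite{St}. The triangular structure is the familiar filtration of a principal series tensored with a finite-dimensional representation, cf.\ \cite{Kostant}, and the potential is the Scarf potential of supersymmetric quantum mechanics \cite{CKS}. What is new is the exact reduction of the matrix gauge theory and its consequences.

Sections \ref{sec:defs}--\ref{sec:model} set up the problem. The main results are the reduction, Theorem \ref{thm:red}, and the no-ghost theorem, Theorem \ref{thm:main}. The physical modes are listed in section \ref{sec:list}. Longer computations are given in the appendix.

\section{Basic definitions and algebraic structures}
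\label{sec:defs}

We follow the conventions of \cite{St} and set the curvature radius to $R=1$. Let $e_a$, $a=0,\dots,4$, be a basis with metric $\eta={\rm diag}(-1,1,1,1,1)$. Greek indices run from $0$ to $3$. The group $G=Spin(4,1)$ has hermitian generators obeying
\begin{equation}
 [M_{ab},M_{cd}]=i(\eta_{ac}M_{bd}-\eta_{ad}M_{bc}-\eta_{bc}M_{ad}+\eta_{bd}M_{ac}),
\end{equation}
and $H=Spin(3,1)$ is the subgroup fixing $e_4$.

\paragraph{Quantum space-time.}
The background $\cM^{3,1}_n$ consists of the operators $T_\alpha=M_{\alpha4}$ in the doubleton $\cH_n$, $n\in\N=\{0,1,\dots\}$. A stack of backgrounds is a finite direct sum of doubletons. Functions on the background are Hilbert-Schmidt operators, with inner product $\Tr\Phi^\dagger\Phi'$. They carry a unitary representation of $G$ with generators and Casimirs
\begin{equation}
 P_\alpha=[T_\alpha,\cdot\,],\quad L_{\alpha\beta}=[M_{\alpha\beta},\cdot\,],\qquad
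 C_H=\tfrac12L^{\alpha\beta}L_{\alpha\beta},\quad C_G=C_H+\Box,\quad \Box=P^\alpha P_\alpha .
\end{equation}

\paragraph{Bundles over $H^4$.}
For $s\in\frac12\N$ and $\eps=\pm$, let $E^\eps_s$ be the homogeneous bundle over $H^4=G/Spin(4)$ whose fiber is the chiral representation $(s,0)$ or $(0,s)$. The classification and the Plancherel theorem for $G$ \cite{Dixmier,Takahashi} give the multiplicity-free decomposition
\begin{equation}
 L^2(H^4,E^\eps_s)=\int_0^{\infty}\!{}^{\oplus}\,\pi_{s,\nu}\,d\nu\ \oplus\bigoplus_{q\in s-\N,\ q\geq1}\pi^\eps_{s,q} .
 \label{planch4}
\end{equation}
The principal series $\pi_{s,\nu}$ does not depend on $\eps$, whereas the discrete series $\pi^+_{s,q}$ and $\pi^-_{s,q}$ are inequivalent. In both cases
\begin{equation}
 C_G=s(s+1)-\tfrac94-\nu^2,\qquad\text{with } \nu^2=-(q-\tfrac12)^2\ \text{ on }\pi^\eps_{s,q}.
 \label{casG}
\end{equation}
The admissibility condition of \cite{St} is $\nu^2>0$. Let $\cC^s_p\subset L^2(H^4,E_s^+)$ be the subspace obtained by omitting the discrete series with $q>p$. It is a spectral subspace of $C_G$.

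\begin{prop}\label{prop:dec}
For $n,n'\geq0$ and a suitable labelling of the two chiralities, there is a unitary equivalence of $G$-representations
\begin{equation}
 {\rm HS}(\cH_{n'},\cH_n)\ \cong\bigoplus_{s\in\frac12|n-n'|+\N}\cC^s_p ,\qquad p=\tfrac12(n+n').
\end{equation}
\end{prop}

The proof is given in appendix \ref{app:dec}. For a single background every integer spin occurs, in agreement with \cite{MS}. What $n$ cuts off is the label $q$. The equivalence carries $P_\alpha$ and $L_{\alpha\beta}$ into differential operators, and the trace into the integral over $H^4$, without any approximation.

\section{Exact structure of $\cM^{3,1}$}
\label{sec:geom}

\subsection{Time slices and helicity}

The orbits $x^4=\sinh\tau$ of $H$ foliate $H^4$ into copies of $H^3=H/SU(2)$. The parameter $\tau\in\R$ is cosmic time, and the bounce is at $\tau=0$. Let $g_\tau$ be the boost in the $04$ plane. We regard a section of $E^\eps_s$ as an equivariant function $f$ on $G$ and put
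\begin{equation}
 \phi(h,\tau)=\cosh^{3/2}\!\tau\; f(hg_\tau),\qquad h\in H .
\end{equation}
The invariant measure is then $dh\,d\tau$.

A vector fluctuation has \emph{Cartesian} components $\cA(x)=x^\alpha\cA_\alpha$, $x\in\R^{3,1}$, each of which is such a section. Its \emph{frame} components are
\begin{equation}
 A_\alpha(h,\tau)=\cosh^{3/2}\!\tau\;\cA(he_\alpha)(hg_\tau).
 \label{frame}
\end{equation}
The total action of $H$, which includes the vector index, becomes left translation in $h$. Thus at fixed $\tau$, $\phi$ and $A$ are sections over $H^3$ with fibers $U=\C^{2s+1}$ and $U=\C^{2s+1}\otimes\C^4$ respectively.

Let $\ell=e_0+e_3$. Let $N\subset H$ be the unipotent subgroup fixing $\ell$, and let $\Lambda_r$ be the boost in the $03$ plane with $\Lambda_r\ell=e^r\ell$. A \emph{plane wave} is a section of the form
\begin{equation}
 y\Lambda_rk\ \longmapsto\ e^{(1+i\lambda)r}\,k^{-1}w,\qquad y\in N,\quad k\in SU(2),\quad w\in U_m ,
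 \label{plane}
\end{equation}
where $U_m\subset U$ is the subspace of helicity $m$ about $e_3$. For real $\lambda$ its translates generate the unitary principal series $\sigma_{m,\lambda}\cong\sigma_{-m,-\lambda}$ of $H$, with Casimir $m^2-\lambda^2-1$. The Plancherel theorem on $H^3$ \cite{Camporesi} states that
\begin{equation}
 L^2(H^3,U)=\bigoplus_m\int_0^\infty\!{}^\oplus\,\sigma_{m,\lambda}\otimes U_m\;(\lambda^2+m^2)\,d\lambda .
 \label{planch3}
\end{equation}
Invariant differential operators act on the factors $U_m$ as they do on plane waves, and formal adjoints become adjoints. It therefore suffices to study the \emph{profile} $w(\tau)\in U_m$ of a single plane wave for each $(s,m,\lambda)$.

A scalar profile is $\phi(\tau)|m\rangle$ with $|m|\leq s$. A vector profile consists of four functions $(u,A_+,A_-,v)$, defined by
\begin{equation}
 A_0+A_3=u\,|m\rangle,\qquad \tfrac1{\sqrt2}(A_1\pm iA_2)=A_\pm|m\pm1\rangle,\qquad A_0-A_3=v\,|m\rangle .
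\end{equation}
A component is absent if its ket does not exist in the spin $s$ representation. In particular $|m|\leq s+1$. The Lorentzian metric, which enters the trace through \eqref{planch3}, is
\begin{equation}
 \eta(A,B)=\bar A_+B_++\bar A_-B_--\tfrac12(\bar u_Av_B+\bar v_Au_B).
 \label{metric}
\end{equation}

\subsection{The d'Alembertian and its factorization}

We write a dot or $\del$ for $d/d\tau$, and define
\begin{equation}
 \sh_{m,\lambda}=-\del^2+V_{m,\lambda},\qquad
 V_{m,\lambda}=(\lambda^2-m^2+\tfrac14)\sech^2\tau+2\eps m\lambda\tanh\tau\sech\tau .
 \label{scarf}
\end{equation}
We also need
\begin{align}
 b_m&=\del+W_m, & W_m&=(i\lambda-\tfrac12)\tanh\tau-i\eps m\sech\tau,\nonumber\\
 \gamma_\pm&=\eps\sech\tau\pm i\tanh\tau, & k_\pm&=\sqrt{(s\mp m)(s\pm m+1)/2}.
\end{align}
Note that $|\gamma_\pm|=1$ and $\dot\gamma_\pm=\pm i\eps\sech\tau\,\gamma_\pm$. The following lemma is proved in appendix \ref{app:frame}.

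\begin{lem}\label{lem:scalar}
On scalar plane waves, for any complex $\lambda$,
\begin{equation}
 C_G=s(s+1)-\tfrac94-\sh_{m,\lambda}.
 \label{CGh}
\end{equation}
The vector field $(d\phi)_\alpha:=P_\alpha\phi$ has the profile
\begin{equation}
 u=i\,b_m\phi,\qquad A_\pm=k_\pm\gamma_\pm\phi,\qquad \tfrac12(u+v)=i(\del-\tfrac32\tanh\tau)\phi .
 \label{gauge}
\end{equation}
\end{lem}

From now on $\lambda$ is real, and $\nu^2$ denotes the number in \eqref{intro}, which may be negative. Then $\Box=\nu^2-\sh_{m,\lambda}$. For $s=0$ this is the wave operator studied in \cite{BS}.

Put $b_m^\sharp=-\del+W_m$, $\bar b_m=\del+\bar W_m$ and $b_m^\dagger=-\del+\bar W_m$. Evaluating $W_m^2\mp\dot W_m$ and conjugating, we find
\begin{align}
 \nu^2-\sh_{m,\lambda}&=c-b_m^\sharp b_m, & \nu^2-\sh_{m,\lambda+i}&=c-b_mb_m^\sharp,\nonumber\\
 \nu^2-\sh_{m,\lambda}&=\bar c-b_m^\dagger\bar b_m, & \nu^2-\sh_{m,\lambda-i}&=\bar c-\bar b_mb_m^\dagger,
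 \label{fact}
\end{align}
where
\begin{equation}
 c=\nu^2+(i\lambda-\tfrac12)^2=s(s+1)-m^2-1-i\lambda .
 \label{c}
\end{equation}
The identities \eqref{fact} remain true if $m$ is replaced by $m\pm1$ in $\sh$ and $b$ while $\nu^2$ and $c$ are kept fixed. For $|m|\leq s$ we have $s(s+1)-m^2\geq s$. Checking $s=0,\frac12,1$ then gives
\begin{equation}
 c=0\quad\Longleftrightarrow\quad (s,|m|,\lambda)=(1,1,0).
\end{equation}
We call this the \emph{degenerate sector}.

\section{Matrix model and higher-spin gauge theory}
\label{sec:model}

The bosonic action is
\begin{equation}
 S[Y]=\frac1{g^2}\Tr\Big([Y^\alpha,Y^\beta][Y_\alpha,Y_\beta]+6\,Y^\alpha Y_\alpha\Big).
\end{equation}
Its equation of motion $[Y^\beta,[Y_\beta,Y_\alpha]]=3Y_\alpha$ is solved by $Y=T$. We set $Y=T+\cA$ and, as in \cite{St}, complexify the fluctuations. Using $[P_\alpha,P_\beta]=iL_{\alpha\beta}$, the quadratic action is
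\begin{equation}
 S_2=-\frac2{g^2}\Tr\cA^{\alpha\dagger}\big((\cD-d\delta)\cA\big)_\alpha,\qquad
 (\cD\cA)_\alpha=(\Box-3)\cA_\alpha+2iL_{\alpha\beta}\cA^\beta .
\end{equation}
Here $\delta\cA=P^\alpha\cA_\alpha$ is the adjoint of $d$, and $\delta d=\Box$. The operator $\cD$ is the one called $\cD^2-3/R^2$ in \cite{St}.

On the vector index, $M_{\alpha\beta}$ acts by $\cA_\gamma\mapsto-i(\eta_{\alpha\gamma}\cA_\beta-\eta_{\beta\gamma}\cA_\alpha)$. The total Casimir of $H$ is therefore $(C_H^{\rm tot}\cA)_\alpha=(C_H+3)\cA_\alpha-2iL_{\alpha\beta}\cA^\beta$, so that
\begin{equation}
 \cD=C_G-C_H^{\rm tot},\qquad \cD\,d=d\,\Box,\qquad \delta\,\cD=\Box\,\delta .
 \label{Dcas}
\end{equation}
The last two relations hold because $d$ commutes with $C_G$ and intertwines the actions of $H$.

All these operators are built from the generators of $G$. By Proposition \ref{prop:dec}, \emph{the quadratic matrix action at finite $n$ is unitarily equivalent to the same expression on $\bigoplus_s\cC^s_p$}. By \eqref{planch3} it splits further into sectors labelled by $(s,m,\lambda)$.

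\paragraph{Modes.}
A profile $A$ is \emph{on-shell} if $\cD A=0$, \emph{gauge-fixed} if $\delta A=0$, and \emph{pure gauge} if $A=d\phi$ with $\Box\phi=0$. Any solution of $(\cD-d\delta)A=0$ can be gauge-fixed by solving the ordinary differential equation $\Box\phi=-\delta A$.

As in \cite{St}, on-shell modes are generalized eigenvectors. They are normalizable, in the proper or in the continuum sense, when their profile is bounded. By \eqref{Dcas}, their Cartesian components have the eigenvalue \eqref{casG} of $C_G$, with $\nu^2$ given by \eqref{intro}. A bounded on-shell mode is a mode of $\cC^s_p$ when this eigenvalue belongs to the spectrum of $C_G$ on $\cC^s_p$. This is automatic for $\nu^2\geq0$, and it is the only place where $n$ enters.

\section{Fluctuation modes}
\label{sec:modes}

\subsection{Triangular form of $\cD$}

\begin{lem}\label{lem:tri}
On profiles, $\cD=\del^2+\nu^2+O(e^{-|\tau|})$, where the remainder is a matrix-valued function. Explicitly,
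\begin{align}
 (\cD A)_u&=(c-b_mb_m^\sharp)\,u,\label{Du}\\
 (\cD A)_\pm&=(\nu^2-\sh_{m\pm1,\lambda})A_\pm+2ik_\pm\dot\gamma_\pm\,u,\label{Dpm}\\
 (\cD A)_v&=(\bar c-\bar b_mb_m^\dagger)\,v+4i\sum_\pm k_\pm\dot{\bar\gamma}_\pm A_\pm+F(\tau)\,u ,\label{Dv}
\end{align}
with a bounded function $F$ whose form is not needed.
\end{lem}

\begin{proof}
We have $C_H^{\rm tot}=m^2-\lambda^2-1$, and $C_G$ acts on each Cartesian component separately. By \eqref{CGfull}, $C_G$ equals $\del^2+s(s+1)-\frac94$ plus two invariant spatial operators, multiplied by $\sech^2\tau$ and $\tanh\tau\sech\tau$. These operators commute with the total action of $H$, so they act on profiles as constant matrices. This proves the first claim. In particular, the off-diagonal entries of $\cD$ contain no derivatives.

By \eqref{frame}, the Cartesian component along $x$ at the point $h=y\Lambda_r$ is, apart from the factor $\cosh^{-3/2}\tau$,
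\[
 \cA(x)=e^{(1+i\lambda)r}A(\Lambda_r^{-1}y^{-1}x).
\]
The group $N$ fixes $\ell$ and shifts $e_1,e_2$ by multiples of $\ell$. It shifts $e_0-e_3$ by combinations of $e_1,e_2,\ell$. This has three consequences:
\begin{itemize}
\item $\cA(\ell)=e^{i\lambda r}u\,|m\rangle$ is a scalar plane wave with labels $(m,\lambda+i)$.
\item If $u=0$, then $\cA(e_1\pm ie_2)$ is a scalar plane wave with labels $(m\pm1,\lambda)$ and profile $\sqrt2A_\pm$.
\item If $u=A_\pm=0$, then $\cA(e_0-e_3)=e^{(2+i\lambda)r}v\,|m\rangle$ is a scalar plane wave with labels $(m,\lambda-i)$.
\end{itemize}
Equations \eqref{CGh} and \eqref{fact} now give the triangular form and its diagonal entries.

Let $F_\pm$ be the coefficient of $u$ in $(\cD A)_\pm$. By \eqref{gauge}, the $\pm$ component of $\cD d\phi=d\Box\phi$ reads
\[
 (\nu^2-\sh_{m\pm1,\lambda})(k_\pm\gamma_\pm\phi)+iF_\pm b_m\phi=k_\pm\gamma_\pm(\nu^2-\sh_{m,\lambda})\phi .
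\]
Comparing the coefficients of $\dot\phi$ gives $F_\pm=2ik_\pm\dot\gamma_\pm$. Finally, $\cD$ is symmetric with respect to \eqref{metric}, so the coefficient of $A_\pm$ in $(\cD A)_v$ is $-2\bar F_\pm$.
\end{proof}

\subsection{Light-cone gauge and explicit modes}

Consider the condition $u=0$. It concerns only the multiplicity space $U_m$, so it does not break $SO(3,1)$: each plane wave supplies its own null direction. Taking the adjoint of \eqref{gauge}, we obtain
\begin{equation}
 \delta A=\tfrac i2\,b_m^\dagger v+\sum_\pm k_\pm\bar\gamma_\pm A_\pm\qquad\text{for }u=0 .
 \label{div}
\end{equation}
By Lemma \ref{lem:tri}, the action of a compactly supported profile with $u=0$ is
\begin{equation}
 S_2=\frac2{g^2}\int d\tau\Big[\sum_\pm\Big(|\dot A_\pm|^2-(\nu^2-V_{m\pm1,\lambda})|A_\pm|^2\Big)+|\delta A|^2\Big].
\end{equation}
The transverse components have positive kinetic terms, and $v$ enters only through $\delta A$. The next theorem shows that this gauge can be reached on shell while keeping $\delta A=0$.

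\begin{thm}\label{thm:red}
Outside the degenerate sector, every gauge-fixed on-shell mode has a unique decomposition $A=\hat A+d\phi$ such that $\Box\phi=0$ and the $u$ component of $\hat A$ vanishes. It is given by
\begin{equation}
 \phi=-\frac ic\,b_m^\sharp u,\qquad \psi_\pm:=\hat A_\pm=A_\pm+\frac ic\,k_\pm\gamma_\pm b_m^\sharp u .
 \label{psi}
\end{equation}
The functions $\psi_\pm$ are gauge invariant and solve
\begin{equation}
 \sh_{m\pm1,\lambda}\,\psi_\pm=\nu^2\psi_\pm .
 \label{osc}
\end{equation}
Conversely, each solution of \eqref{osc} arises from exactly one such $\hat A$, namely
\begin{equation}
 \boxed{\ u=0,\qquad \hat A_\pm=\psi_\pm,\qquad v=\frac{2i}{\bar c}\sum_\pm k_\pm\bar\gamma_\pm\,\bar b_{m\pm1}\psi_\pm .\ }
 \label{explicit}
\end{equation}
If $A$ is bounded, so are $\hat A$ and $\phi$. If $\psi_\pm$ are bounded, so is $\hat A$. For $|m|=s+1$ there is no $u$, $v$ or $\phi$, and $A$ consists of a single $\psi$.
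\end{thm}

\begin{proof}
The case $|m|=s+1$ is immediate from Lemma \ref{lem:tri}. Let $|m|\leq s$, so that $c\neq0$.

If $\Box\phi=0$ and $ib_m\phi=u$, then $c\phi=b_m^\sharp b_m\phi=-ib_m^\sharp u$. This proves uniqueness. For existence, define $\phi$ by \eqref{psi}. Equation \eqref{Du} gives
\[
 ib_m\phi=c^{-1}b_mb_m^\sharp u=u,\qquad
 \Box\phi=-\frac ic\,b_m^\sharp(c-b_mb_m^\sharp)u=0 .
\]
Hence $\hat A=A-d\phi$ is gauge-fixed and on-shell, and its $u$ component vanishes. Equation \eqref{Dpm} then becomes \eqref{osc}. Gauge invariance of $\psi_\pm$ follows from uniqueness.

It remains to solve $\delta\hat A=0$ and $(\cD\hat A)_v=0$ for $v$. From $\dot{\bar\gamma}_\pm=\mp i\eps\sech\tau\,\bar\gamma_\pm$ we obtain the operator identities
\begin{equation}
 b_m^\dagger\,\bar\gamma_\pm=\bar\gamma_\pm\,b_{m\pm1}^\dagger,\qquad
 \bar b_m\,\bar\gamma_\pm-2\dot{\bar\gamma}_\pm=\bar\gamma_\pm\,\bar b_{m\pm1}.
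 \label{shift}
\end{equation}
By \eqref{div}, the gauge condition is $b_m^\dagger v=2i\sum k_\pm\bar\gamma_\pm\psi_\pm$. Given this condition, \eqref{Dv} shows that $(\cD\hat A)_v=0$ is equivalent to
\[
 \bar c\,v=2i\sum_\pm k_\pm\big(\bar b_m\bar\gamma_\pm-2\dot{\bar\gamma}_\pm\big)\psi_\pm .
\]
By the second identity in \eqref{shift}, this is \eqref{explicit}.

Conversely, define $v$ by \eqref{explicit}. Equations \eqref{fact} and \eqref{osc} give $b^\dagger_{m\pm1}\bar b_{m\pm1}\psi_\pm=\bar c\,\psi_\pm$. The first identity in \eqref{shift} then yields the gauge condition, and hence also $(\cD\hat A)_v=0$.

Finally, all the equations have bounded coefficients, so a bounded solution has bounded derivatives. The formulas \eqref{gauge}, \eqref{psi} and \eqref{explicit} therefore preserve boundedness.
\end{proof}

For $\nu^2<0$, bounded solutions decay exponentially together with their derivatives, since $\cD=\del^2+\nu^2+O(e^{-|\tau|})$. The same holds for scalars.

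\subsection{The degenerate sector}

Since $\sigma_{1,0}\cong\sigma_{-1,0}$, we may take $s=m=1$ and $\lambda=0$. Then $\nu^2=-\frac14$, and $A_+$ is absent.

\begin{lem}\label{lem:deg}
In the degenerate sector, the bounded gauge-fixed on-shell modes modulo pure gauge modes form a one-dimensional space. It is spanned by
\begin{equation}
 u=A_-=0,\qquad v_0=\cosh^{-1/2}\!\tau\;(\sech\tau+i\eps\tanh\tau).
 \label{null}
\end{equation}
\end{lem}

\begin{proof}
Each of the scalar equations on the diagonal of $\cD$ has at most one decaying solution, up to a factor. The function $\phi_0=\cosh^{-1/2}\tau$ solves $\Box\phi_0=0$, and
\[
 b_1\phi_0=-(\tanh\tau+i\eps\sech\tau)\phi_0
\]
is a nonzero decaying solution of the $u$ equation. We can therefore remove $u$ by subtracting a multiple of $d\phi_0$.

Next, $\sh_{0,0}A_-=-\frac14A_-$ forces $A_-=0$, because $V_{0,0}>0$. What remains is $\bar b_1b_1^\dagger v=0$. Its decaying solution is $v_0$, which satisfies $b_1^\dagger v_0=0$ and is therefore gauge-fixed by \eqref{div}.

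The mode \eqref{null} is not pure gauge. Indeed $(d\phi)_-=\gamma_-\phi$ vanishes only for $\phi=0$.
\end{proof}

\section{Inner products}
\label{sec:inner}

\subsection{The trace and the Klein-Gordon form}

The inner product of \cite{St} is the trace, which is the integral of $\eta(A,B)$ over all times. On bounded on-shell modes we use
\begin{equation}
 \langle A,B\rangle=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\!\eta(A,B)\,d\tau\quad(\nu^2\geq0),\qquad
 \langle A,B\rangle=\int\!\eta(A,B)\,d\tau\quad(\nu^2<0).
\end{equation}
For $\nu>0$ the first expression is, up to $2\pi$, the coefficient of $\delta(\nu-\nu')$ in the trace. Integration by parts is valid for both expressions, as in the computations of \cite{St}.

Canonical quantization uses instead the Klein-Gordon form
\begin{equation}
 \omega(A,B)=i\big(\eta(A,\dot B)-\eta(\dot A,B)\big).
\end{equation}
It is independent of $\tau$ on shell, because $\cD-\del^2$ is an $\eta$-symmetric matrix.

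\begin{lem}\label{lem:forms}
Let $B$ be gauge-fixed and on-shell, and let $\Box\phi=0$. Then $\omega(d\phi,B)=0$. If $\phi$ and $B$ are bounded, then also $\langle d\phi,B\rangle=0$.
\end{lem}

\begin{proof}
Only the time component of $d$ contains a derivative. From \eqref{gauge},
\[
 \eta(d\phi,B)=\bar\phi\,\delta B+\del(i\bar\phi B_0),\qquad B_0=\tfrac12(u_B+v_B).
\]
The first term vanishes. If $\phi$ and $B$ are bounded, the function $\bar\phi B_0$ is bounded, and it decays for $\nu^2<0$. This proves the second claim.

For the first claim, let $\chi$ be a smooth function equal to $0$ for $\tau\ll0$ and to $1$ for $\tau\gg0$. For on-shell $A$, integration by parts gives
\[
 i\,\omega(A,B)=\int\eta(\cD(\chi A),B)\,d\tau .
\]
Take $A=d\phi$. The difference $\chi\,d\phi-d(\chi\phi)$ has compact support, so it does not contribute, since $\cD B=0$. The function $\Box(\chi\phi)$ also has compact support. By \eqref{Dcas} the integral is therefore
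\[
 \int\eta\big(d\,\Box(\chi\phi),B\big)\,d\tau=\int\overline{\Box(\chi\phi)}\;\delta B\,d\tau=0 .\qedhere
\]
\end{proof}

\subsection{Physical constraint and no ghost}

Let $\cP_{s,m,\lambda}$ be the space of bounded gauge-fixed on-shell modes, modulo pure gauge modes. For $\nu>0$ we say that a class has positive frequency at late or early times if $\psi_\pm$ are asymptotic to multiples of $e^{-i\nu\tau}$ as $\tau\to+\infty$ or $\tau\to-\infty$ respectively.

\begin{thm}\label{thm:main}
Let the background be $\cM^{3,1}_n$ for any finite $n\geq0$, or a stack of such backgrounds. Then the following hold for all $s,m$ and all real $\lambda$.
\begin{enumerate}
\item The trace form is well defined and non-negative on $\cP_{s,m,\lambda}$. It is positive definite unless $(s,|m|,\lambda)=(1,1,0)$.
\item In that one sector, $\cP_{s,m,\lambda}$ is one-dimensional and the trace form vanishes. For a single background, the sector occurs if and only if $n\geq1$.
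\item For $\nu>0$, the Klein-Gordon form is positive definite on the classes of positive frequency at late times, and likewise at early times.
\end{enumerate}
\end{thm}

\begin{proof}
By section \ref{sec:model}, the quadratic action and the trace of each matrix block are those of $\bigoplus_s\cC^s_p$. Outside the degenerate sector, Theorem \ref{thm:red} and Lemma \ref{lem:forms} allow us to replace $A$ by $\hat A$ in both forms. Since $\hat A$ has $u=0$, \eqref{metric} gives
\begin{equation}
 \eta(\hat A,\hat A)=\sum_\pm|\psi_\pm|^2,\qquad
 \omega(\hat A,\hat A)=i\sum_\pm\big(\bar\psi_\pm\dot\psi_\pm-\dot{\bar\psi}_\pm\psi_\pm\big).
 \label{positive}
\end{equation}
The potentials decay exponentially. A nonzero bounded solution of \eqref{osc} is therefore asymptotic to a nonzero combination of $e^{\pm i\nu\tau}$ if $\nu>0$, and to a nonzero constant if $\nu=0$. It is square-integrable if $\nu^2<0$. In each case $\langle\hat A,\hat A\rangle$ exists and is positive unless $\psi_\pm=0$. If $\psi_\pm=0$, then $\hat A=0$ by \eqref{explicit}, so $A$ is pure gauge.

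In the degenerate sector, the representative \eqref{null} has $\eta(A,A)=0$ at every time. Its Casimir is that of $\pi^+_{1,1}$, which lies in the spectrum on $\cC^1_n$ exactly when $n\geq1$. This proves the first two statements.

If $\psi_\pm\sim a_\pm e^{-i\nu\tau}$ at either end, then \eqref{positive} gives $\omega=2\nu(|a_+|^2+|a_-|^2)$. This proves the third.
\end{proof}

\paragraph{Other fields and backgrounds.}
The six transverse matrices of the IKKT model decouple at quadratic order. They have the wave operator $\Box-3$ and a positive metric, so they add no ghosts.

The proof of positivity applies to both chiralities, and every principal or discrete series of $G$ appears in \eqref{planch4} for some $(s,\eps)$. It therefore covers any background $T_\alpha=M_{\alpha4}$ whose Hilbert-Schmidt operators embed in a multiple of $L^2(G)$. This includes all irreducible tempered representations. Indeed, their $Spin(4)$-finite matrix coefficients lie in $L^4(G)$ \cite{CHH}, so products of two of them are square-integrable.

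\subsection{The physical Hilbert space}
\label{sec:list}

We now list the modes of a single background $\cH_n$, for which $s$ is an integer. For an off-diagonal block one uses the spins and the cutoff $p$ of Proposition \ref{prop:dec}.

\paragraph{Propagating modes.}
For $\nu>0$ all solutions of \eqref{osc} are bounded, and each $\psi_\pm$ that is present gives one polarization. There are two polarizations for each $|m|<s$. There is one for each $|m|=s\geq1$ and for each $|m|=s+1$, and none for $s=m=0$. The total is $2(2s+1)$, in agreement with the semi-classical count \cite{St,ST}.

For $m=0$ and $s\geq1$, the two polarizations account for the regular physical scalar of \cite{St} together with its exceptional mode. Both are given by \eqref{explicit}, and both have the mass shell $\nu^2=\lambda^2+s(s+1)-\frac54$.

\paragraph{Modes bound to the bounce.}
By appendix \ref{app:scarf}, the negative eigenvalues of $\sh_{m',\lambda}$ are simple and equal to $-(q-\frac12)^2$, where $q\in|m'|-\N$ and $q\geq1$. We must take $m'=m\pm1$ with $|m'|\leq s$.

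Suppose first that $|m|\leq s$. Then $\nu^2\geq s-\frac54$, so a bound state requires $s=|m'|=1$. This forces $m=0$, where $\nu^2>0$. Hence there are no bound states in this case.

For $|m|=s+1$ we have $|m'|=s$ and $\nu^2=\lambda^2-s-\frac94$. A bound state then occurs exactly at
\begin{equation}
 \boxed{\ \lambda_{s,q}^2=s+2-q(q-1)\ \geq0,\qquad 1\leq q\leq\min(s,n).\ }
 \label{bound}
\end{equation}
The restriction $q\leq n$ comes from Proposition \ref{prop:dec}. These modes are gauge-fixed, are not pure gauge, and have positive norm. They lie in the discrete series $\pi^+_{s,q}$ and so are not admissible in the sense of \cite{St}.

\paragraph{Summary.}
We divide out the null class and omit the threshold $\nu=0$, which has measure zero in the continuum. The physical Hilbert space is then the following unitary representation of $Spin(3,1)$:
\begin{equation}
 \cH_{\rm phys}=\bigoplus_{s\geq0}\ \bigoplus_{m'=-s}^{s}\ \bigoplus_{m=m'\pm1}\int^{\oplus}_{\lambda>0,\ \nu^2>0}\!\!\sigma_{m,\lambda}\otimes\C^2\,d\lambda
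 \ \ \oplus\ \bigoplus_{s,q}\big(\sigma_{s+1,\lambda_{s,q}}\oplus\sigma_{-s-1,\lambda_{s,q}}\big).
\end{equation}
The factor $\C^2$ describes the two signs of the frequency. The last sum runs over the pairs in \eqref{bound}, and its two terms count as one if $\lambda_{s,q}=0$.

\section{Gravitons and propagation across the bounce}

\paragraph{The gravity sector.}
The metric fluctuations arise from $s=1$ \cite{SS,St}. There are six polarizations, with helicities $\pm2,\pm1,0,0$ and $\nu^2=\lambda^2+\frac34-m^2$. For every $n\geq1$ there is in addition a pair of bound modes of helicity $\pm2$ at $\lambda=\sqrt3$. By appendix \ref{app:scarf}, their profiles are
\begin{equation}
 \psi=\cosh^{-1/2}\!\tau\;\exp\big(\mp\eps\sqrt3\,\arctan\sinh\tau\big).
\end{equation}
They are absent on the minimal space $n=0$.

\paragraph{Particle production.}
Since the equations \eqref{osc} are decoupled, the polarizations do not mix at the bounce. Consider a solution that behaves as $e^{-i\nu\tau}$ at early times and as $\alpha e^{-i\nu\tau}+\beta e^{i\nu\tau}$ at late times. For integer $s$, appendix \ref{app:scarf} gives
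\begin{equation}
 |\beta|^2=\frac{\cosh^2\pi\lambda}{\sinh^2\pi\nu}.
 \label{bog}
\end{equation}
This holds for every physical polarization and every $n$. Bogoliubov coefficients for a scalar field in a two-dimensional version of the model were obtained in \cite{KS}.

\paragraph{Growing modes.}
The absence of ghosts does not imply linear stability. For $|m|=s+1$ and $\lambda^2<s+\frac94$, the generic solution of \eqref{osc} grows like $e^{|\nu||\tau|}$. Theorem \ref{thm:red} applies to these solutions too, and their kinetic terms have the correct sign. They are not normalizable, so they do not belong to $\cH_{\rm phys}$, here or in \cite{St}.

\section{Conclusions and outlook}

The linearized bosonic theory on $\cM^{3,1}_n$ has no physical mode of negative norm at any finite $n$. This confirms the expectation of \cite{St} and removes its admissibility assumption. The physical modes are given by \eqref{osc} and \eqref{explicit}. The propagating modes do not depend on $n$, which affects only the discrete part of the spectrum. The statement that no null states survive \cite{review} holds with the single exception \eqref{null}.

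We have not treated fermions or interactions. The equivalence in Proposition \ref{prop:dec} preserves the trace and the symmetry generators but not the matrix product, so the vertices require further work. The time-dependent backgrounds of \cite{MS2} are also not covered, because their wave operator need not be a difference of Casimirs. It would be useful to know whether a triangular structure survives there, and what role the growing long-wavelength modes play.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:dec}}
\label{app:dec}

Let ${\cal F}$ be the Fock space of four oscillators $z_1,z_2,w_1,w_2$, and put $\hat N=z^\dagger z-w^\dagger w$. The doubleton $\cH_n$ is the eigenspace $\hat N=n$, and the $M_{ab}$ are quadratic in the oscillators \cite{SS,MS}.

The Weyl symbol is, up to a constant, a unitary map ${\rm HS}({\cal F})\to L^2(\C^4)$. It turns the commutator with a quadratic operator exactly into a linear vector field \cite{Folland}. We view $(z,\bar w)$ as a pair of quaternions. Then $G=Sp(1,1)$ acts linearly from the left and preserves $Q=|z|^2-|w|^2$, which is the symbol of $\hat N$. The group $Sp(1)$ acts from the right, and its subgroup $U(1)$ is generated by $[\hat N,\cdot\,]$. The Moyal product gives
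\begin{equation}
 L_0:=\tfrac12(\hat N\,\cdot+\cdot\,\hat N)=Q-\tfrac1{16}\Delta,\qquad \Delta=\Delta_z-\Delta_w ,
\end{equation}
where $\Delta_z$ and $\Delta_w$ are the flat Laplacians on $\R^4$. The block ${\rm HS}(\cH_{n'},\cH_n)$ is the subspace with $U(1)$ weight $\frac12(n-n')$ and $L_0=p$.

\paragraph{Decomposition under $G$.}
The regions $Q>0$ and $Q<0$ both have the form $\R_+\times G/Sp(1)$, with the two different factors of $Spin(4)$ as stabilizers. Decomposing under the right action of $Sp(1)$ gives
\begin{equation}
 L^2(\C^4)=\bigoplus_{\eps=\pm}\ \bigoplus_sL^2(\R_\eps,dQ)\otimes L^2(H^4,E^\eps_s)\otimes\C^{2s+1}.
\end{equation}
Fixing the $U(1)$ weight selects one vector in $\C^{2s+1}$ for each $s\in\frac12|n-n'|+\N$. By \eqref{planch4}, the multiplicity space of $\pi_{s,\nu}$ is then $L^2(\R)$, and that of $\pi^\eps_{s,q}$ is $L^2(\R_\eps)$. On each of them $Q$ acts by multiplication.

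\paragraph{The commuting $SL(2,\R)$.}
The operators $Q$ and $\Delta$ generate the oscillator representation of $SL(2,\R)$, which commutes with $G\times Sp(1)$ \cite{Howe,HT}. Its compact generator is $L_0$. We compute its Casimir on the region $Q=\xi^2>0$; the other region is analogous.

The flat metric there is $d\xi^2+\xi^2(ds^2_{S^3}-\frac14ds^2_{H^4})$, where $S^3$ is the fiber over $H^4$. The fiber Laplacian is $-4s(s+1)$, and the horizontal Laplacian is $C_G-2s(s+1)$. Put $\kappa^2=C_G-s(s+1)+\frac94$. Then
\begin{equation}
 \Delta=\del_\xi^2+\frac7\xi\del_\xi+\frac{9-4\kappa^2}{\xi^2}
 =\xi^{-3}\Big(\del_\xi^2+\frac1\xi\del_\xi-\frac{4\kappa^2}{\xi^2}\Big)\xi^3 .
\end{equation}
The other two generators are $L_1=Q+\frac1{16}\Delta$ and $L_2=\frac i2(\xi\del_\xi+4)$. Acting on powers of $\xi$, one finds
\begin{equation}
 L_0^2-L_1^2-L_2^2=\kappa^2-\tfrac14 .
\end{equation}
This identity holds on Schwartz functions. They form a dense invariant space of smooth vectors, and hence a core for the Casimirs. The $SL(2,\R)$ Casimir is therefore $-\frac14-\nu^2$ on the multiplicity space of $\pi_{s,\nu}$, for almost every $\nu$. On that of $\pi^\eps_{s,q}$ it is $q(q-1)$. In both cases the weights of $L_0$ lie in $s+{\mathbb Z}$.

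\paragraph{Counting weights.}
We use the classification of unitary representations of $SL(2,\R)$ \cite{HT}. For $\nu>0$ there is exactly one irreducible representation with Casimir $-\frac14-\nu^2$ and weights in $s+{\mathbb Z}$. It contains each such weight once, and $Q$ has simple Lebesgue spectrum on $\R$ in it. The multiplicity space of $\pi_{s,\nu}$ is thus a single copy of it, and contains $L_0=p$ once.

The nontrivial irreducible representations with Casimir $q(q-1)$, $q\geq1$, are the discrete series $D^\pm_q$. They have weights $\pm(q+\N)$, and $Q$ has simple Lebesgue spectrum on $\R_\pm$ in them. The multiplicity space of $\pi^\eps_{s,q}$ is thus $D_q^\eps$. It contains the weight $p\geq0$ if and only if $\eps=+$ and $q\leq p$, and then it contains it once. \qed

\subsection{Proof of Lemma \ref{lem:scalar}}
\label{app:frame}

Let $e_a\wedge e_b$ be the generator $x\mapsto e_a\,\eta(e_b,x)-e_b\,\eta(e_a,x)$. In any representation $M_{ab}=-i\,e_a\wedge e_b$. On the fiber, $e_a\wedge e_b$ acts as $iS_{ab}$, where $S_{12}=S_3$ and cyclically, $S_{j4}=\eps S_j$, and $S_j$ are the spin $s$ matrices.

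The group $G$ acts by left translation, and $g_\tau=\exp(\tau\,e_0\wedge e_4)$. The frame components of $df$ are therefore
\[
 i\,\frac{d}{dt}\Big|_{t=0}f\big(h\,e^{t\,e_\alpha\wedge e_4}g_\tau\big).
\]
For $j=1,2,3$ we have
\[
 e_j\wedge e_4=\sech\tau\;{\rm Ad}(g_\tau)(e_j\wedge e_4)+\tanh\tau\;e_0\wedge e_j .
\]
Let $\nabla_j$ be the right derivative on $H$ along $e_0\wedge e_j$. Using $f(gk)=k^{-1}f(g)$ for $k\in Spin(4)$, and including the factor $\cosh^{3/2}\tau$, we obtain
\begin{equation}
 (d\phi)_0=i(\del-\tfrac32\tanh\tau)\phi,\qquad
 (d\phi)_j=(i\tanh\tau\,\nabla_j+\eps\sech\tau\,S_j)\phi .
 \label{dframe}
\end{equation}
Now $\Box=\delta d$ and $C_H=\nabla_j\nabla_j+S_jS_j$. Hence
\begin{equation}
 C_G=\del^2+s(s+1)-\tfrac94+(C_H+\tfrac34)\sech^2\tau+2\eps\tanh\tau\sech\tau\;iS_j\nabla_j .
 \label{CGfull}
\end{equation}

For $j=1,2$ write $e_0\wedge e_j=\ell\wedge e_j-e_3\wedge e_j$. The elements $\ell\wedge e_j$ generate $N$, so they annihilate the plane wave \eqref{plane} at the points $h=y\Lambda_r$. At these points
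\begin{equation}
 \nabla=(iS_2,\,-iS_1,\,1+i\lambda).
 \label{nabla}
\end{equation}
It follows that $iS_j\nabla_j=-m\lambda$. For real $\lambda$ we also get $-\nabla_j\nabla_j=\nabla_j^\dagger\nabla_j=S_1^2+S_2^2+1+\lambda^2$, so that $C_H=m^2-\lambda^2-1$. The last formula extends to complex $\lambda$ because both sides are polynomial, and it holds for any fiber $U$.

Inserting these values in \eqref{CGfull} gives \eqref{CGh}. Inserting \eqref{nabla} in \eqref{dframe} gives
\[
 (d\phi)_0+(d\phi)_3=ib_m\phi,\qquad (d\phi)_1\pm i(d\phi)_2=\gamma_\pm(S_1\pm iS_2)\phi ,
\]
which is \eqref{gauge}. \qed

\subsection{Spectrum of $\sh_{m,\lambda}$}
\label{app:scarf}

This is the standard shape-invariance argument \cite{CKS}. Since $V_{-m,\lambda}=V_{m,-\lambda}$, we may take $m\geq0$ and allow either sign of $\lambda$. The real operator $B_m=\del+(m-\frac12)\tanh\tau+\eps\lambda\sech\tau$ satisfies
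\begin{equation}
 B_m^\dagger B_m=\sh_{m,\lambda}+(m-\tfrac12)^2,\qquad B_mB_m^\dagger=\sh_{m-1,\lambda}+(m-\tfrac12)^2 .
\end{equation}
Its kernel is spanned by $\cosh^{1/2-m}\tau\,\exp(-\eps\lambda\arctan\sinh\tau)$. For $m\geq1$ this function is square-integrable, while the kernel of $B_m^\dagger$ is not. The negative eigenvalues of $\sh_{m,\lambda}$ are therefore those of $\sh_{m-1,\lambda}$ together with $-(m-\frac12)^2$. The recursion ends at $\sh_{0,\lambda}\geq0$ or at $\sh_{1/2,\lambda}=B^\dagger_{1/2}B_{1/2}\geq0$. This gives the list used in section \ref{sec:list}.

For $\nu>0$, $B_m$ multiplies each of the four asymptotic amplitudes by a number of modulus $\big(\nu^2+(m-\frac12)^2\big)^{1/2}$. For integer $m$ the transmission probability thus equals that of $V_{0,\lambda}=(\lambda^2+\frac14)\sech^2\tau$, which is \cite{LL}
\begin{equation}
 |\alpha|^{-2}=\frac{\sinh^2\pi\nu}{\sinh^2\pi\nu+\cosh^2\pi\lambda}.
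\end{equation}
Together with $|\alpha|^2-|\beta|^2=1$, this proves \eqref{bog}.

\end{document}
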